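\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\operatorname{E}}
\newcommand{\pr}{\operatorname{P}}
\newcommand{\var}{\operatorname{Var}}
\newcommand{\cov}{\operatorname{Cov}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\kth}{k_{\rm th}}
\newcommand{\xith}{\xi_{\rm th}}
\newcommand{\lth}{\lambda_{\rm th}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cE}{\mathcal{E}}

\begin{document}
\title{Local and sequential hard-core thinnings\\ of germ--grain models with convex grains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Deleting overlapping grains turns a Boolean model in $\R^d$ into a hard-core model. Kuronen and
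Leskel\"a described the covariance decay produced by four local deletion rules, for balls with
power-law radii. We prove one asymptotic formula for all local weight-based rules and general convex
grains. We then treat sequential rules, including Mat\'ern type~III. For grains that are not too flat,
the type~III model is shown to exist for every size distribution. Sizes with tail exponent $\alpha>0$
give it covariance exponent $\alpha$, whereas types I and II have exponent $\alpha-d$. It is long-range
dependent exactly when the proposed grains have infinite mean volume. Finally, for balls with Weibull
radii we find a transition at shape parameter one, above which thinning can slow down the covariance
decay.
\end{abstract}

\section{Introduction}

A hard-core germ--grain model is a random collection of disjoint compact sets. Mat\'ern \cite{Mat60}
proposed to build such models by thinning a Poisson collection. If the proposed grains have
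heavy-tailed sizes, the union $X$ of the retained grains may be \emph{long-range dependent}, meaning that
\begin{equation}\label{eq:LRD}
 \limsup_{u\to\infty}u^{-d}\var|X\cap B_u|=\infty .
\end{equation}
Kuronen and Leskel\"a \cite{KL13} computed the covariance decay of $X$ for four thinnings of balls
whose radii have a regularly varying tail with exponent $\alpha>d$. They left nonspherical grains and
light tails open, and their analysis excludes Mat\'ern's third, nonlocal, rule. This article addresses
the following question.
\begin{quote}\it
How does the covariance decay of a thinned model depend on the thinning rule, the grain shape, and the
size distribution?
\end{quote}
We give each grain a weight $W$, which may depend on the grain, and compare two mechanisms.
\begin{itemize}
\item \emph{Local thinning.} A grain is kept if it meets no other proposed grain of larger or equal
weight. With $R$ denoting half the diameter, the rules of \cite{KL13} are \emph{isolated retained}
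($W=1$, Mat\'ern~I), \emph{random retained} ($W$ uniform and independent of the grain, Mat\'ern~II),
\emph{large retained} ($W=R$) and \emph{small retained} ($W=1/R$).
\item \emph{Sequential thinning.} A grain is kept if it meets no \emph{kept} grain of larger weight.
Independent weights give \emph{Mat\'ern~III}, or random sequential adsorption. The choice $W=R$ will
be called \emph{largest first}.
\end{itemize}

The main results are Theorems \ref{the:local}, \ref{the:seq} and \ref{the:light}.
Table~\ref{tab} lists some of their consequences. There $p$ is the volume fraction of the thinned
model, $p(w)$ is the part of it due to weights at most $w$, and the functions
$\Gamma(z)\asymp|z|^d\pr(R>|z|)$ and $\Gamma_0(z)\asymp\pr(R>|z|)$ are defined in \eqref{eq:Gamma}.

\begin{table}[h]
\small\centering
\begin{tabular}{l|l|l}
Model & Covariance for power-law sizes & Long-range dependent\\ \hline\hline
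Isolated retained & $\sim\lambda p^2\,\Gamma(z)$ & iff $\E R^{2d}=\infty$\\
Random retained & $\sim\lambda \E[p(W)^2]\,\Gamma(z)$ & iff $\E R^{2d}=\infty$\\
Large retained, largest first & $\sim\lambda(1-p)^2\,\Gamma(z)$ & iff $\E R^{2d}=\infty$\\
Small retained (balls) & $\exp\{-(2+o(1))\lambda|B_1|(|z|/6)^d\}$ & never \cite{KL13}\\
Mat\'ern III & $\sim(1-p)^2\,\Gamma_0(z)$ & iff $\E R^{d}=\infty$
\end{tabular}
\caption{\label{tab}Thinnings of convex grains with germ density $\lambda$ and volume at least
$aR^d$. The last column needs no regularity of the size distribution. All rows but the last assume
$\E R^d<\infty$.}
\end{table}

Three points deserve emphasis.
\begin{itemize}
\item The covariance and correlation asymptotics of \cite[Thms.~5.1, 6.1, 7.1]{KL13} are cases of one
formula, valid for arbitrary weights and convex shapes. For small retained we find the exact exponential
rate of the covariance, where \cite[Thm.~8.1]{KL13} gives an upper bound.
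\item Mat\'ern~III keeps a power-law decay but gains $d$ in the exponent. A huge grain that is deleted
still clears a hole under types I and II, while under type III it has no effect. Type III even exists
when the proposed grains cover all of space, and only then is it long-range dependent.
\item For balls with $\pr(R>r)=e^{-br^\beta}$, random retained and large retained change the Boolean
covariance $k$ asymptotically by a constant factor if $\beta<1$. If $\beta>1$ they replace it by the
much larger $k^{3^{1-\beta}+o(1)}$.
\end{itemize}

The closest earlier work is \cite{KL13}, whose covariance formula is our starting point for local
thinnings. Weight-based thinning of convex grains goes back to M{\aa}nsson and Rudemo \cite{MR02}, who
studied first-order properties. Later work includes second-order formulas for probabilistic deletion
rules \cite{TBB13}, contact distributions of thinned power-law models \cite{DS16}, and stable limits for
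unthinned Boolean sets with general grains \cite{BDS25}. For sequential thinning, the idea of tracing a
grain's fate along paths of earlier grains is standard. Penrose and Yukich \cite{PY02} use it for grains
of bounded size, and Nguyen and Baccelli \cite{NB13} when the mean number of conflicts of a point is
uniformly bounded. When $\E R^d<\infty$, existence of Mat\'ern~III can also be deduced from Gou\'er\'e's
theorem on subcritical Boolean percolation \cite{Gou08}. Our additional tool is that a grain containing
an earlier grain is always deleted. We combine it with the truncation and tilting method for
heavy-tailed sums \cite{Nag79}. We know of no earlier existence result for infinite mean volume, and of
no earlier covariance asymptotics for sequential thinning with heavy tails.

Our notation is as follows. $B_r(x)$ is the closed ball, $B_r=B_r(o)$ with $o$ the origin, and $|A|$ is
the volume of $A$. We write $\E[Y;A]=\E[Y\ind_A]$. Positive constants $c,C$ may depend on the model and
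may change from line to line. The relation $\asymp$ means that the ratio stays between two such
constants. Throughout, $L=|z|$, and limits in $z$ are taken as $L\to\infty$.

Section~\ref{sec:model} describes the proposed model. Sections \ref{sec:local} and \ref{sec:seq} treat
local and sequential thinning. Section~\ref{sec:power} specializes to power laws and derives the
criteria for long-range dependence. Section~\ref{sec:light} deals with rapid decay, and
Section~\ref{sec:concl} lists what remains open.

\section{Boolean models with convex grains}\label{sec:model}

A \emph{mark} $(K,W)$ consists of a compact convex set $K\ni o$ with nonempty interior and a real
weight $W$. Let $Q$ be its law, $R=\frac12\operatorname{diam}K$, $v=(1+R)^d$, and
\[
 \bar F(r)=1-F(r)=\pr(R>r),\qquad \psi(r)=\E[R^d;R>r].
\]
Primes refer to a second mark, and $\E'$ integrates over that mark only. The grains are \emph{round}
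if $|K|\ge aR^d$ almost surely for a constant $a>0$. By \emph{balls} we mean $K=B_R$.

The proposed model is a Poisson process $\Phi$ of grains $g=(x,K,w)$ with intensity measure
$\Lambda=\lambda\,dx\,Q(dK,dw)$. In geometric statements $g$ stands for $x+K$, and $x$ is its germ. We
repeatedly use Mecke's formula \cite[Thm.~4.4]{LP18}: for measurable $f\ge0$, summing over distinct grains,
\[
 \E\sum_{g_1,\dots,g_n\in\Phi}f(g_1,\dots,g_n,\Phi)
 =\int\E f(g_1,\dots,g_n,\Phi\cup\{g_1,\dots,g_n\})\,d\Lambda^n .
\]
We also need two geometric bounds:
\begin{align}
 |\{y:\dist(y,\partial K)\le s\}|&\le Cs(R+s)^{d-1},\label{eq:layer}\\
 |\{x:(x+K')\cap K\ne\emptyset\}|&\le C(v+v').\label{eq:hit}
\end{align}
The first holds because the inner and outer parallel sets of $K$ are convex, so that their surface
areas are at most that of $B_{2R+s}$. The second follows from $K\subset B_{2R}$. Put
\begin{equation}\label{eq:Gamma}
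 \gamma_K(z)=|K\cap(K+z)|,\qquad \Gamma(z)=\E\gamma_K(z),\qquad \Gamma_0(z)=\E\frac{\gamma_K(z)}{|K|}.
\end{equation}
Note that $\gamma_K(z)=0$ unless $R>L/2$. When $\E R^d<\infty$, the union of all grains has the
well-known covariance $k(z)=e^{-2\lambda\E|K|}(e^{\lambda\Gamma(z)}-1)\asymp\Gamma(z)$.

For a thinning of $\Phi$, let $X$ be the union of the retained grains, $p=\pr(o\in X)$, and
$\kth(z)=\cov(\ind_X(o),\ind_X(z))$. Let $\lth$ be the density of retained germs and $\xith$ their
two-point correlation function. By Mecke's formula, $(\lth/\lambda)^2(1+\xith(z))$ is the probability
that two added grains with germs $o,z$ and independent marks are both retained.

Error terms will be measured as follows. An \emph{envelope} of a function $\chi\ge0$ is a
nonincreasing $H:[0,\infty)\to(0,1]$ with
\[
 H(r)\to0\ \ (r\to\infty),\qquad H(r)\le CH(2r),\qquad \chi(r)\le CH(r).
\]
A regularly varying tail is, up to a constant, its own envelope. No regularity is needed for envelopes
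to exist: if $\E R^j<\infty$, then
\begin{equation}\label{eq:Hj}
 H_j(r)=\E[R^j\min(1,R/r)^{d+1}]/\E R^j
\end{equation}
is an envelope of $\bar F$ for $j=0$, and of $\psi$ for $j=d$.

\section{Local thinning}\label{sec:local}

Assume that $\E R^d<\infty$. A grain \emph{obstructs} another grain if it meets it and has at least the
same weight. Let $O(g)$ be the set of possible obstructors of $g$, so that $g$ is retained with
probability $h=h(K,w)=e^{-\Lambda(O(g))}>0$. Define
\[
 p(w)=\lambda\E[|K|h;W\le w],\qquad n(w)=\E[h;W\le w]/\E h .
\]
Then $p=p(\infty)$, and $0<p\le1-e^{-\lambda\E|K|}<1$.

\begin{theorem}\label{the:local}
Let $Q$ be any mark distribution with $\E R^d<\infty$, and put
\[
 \Theta=(1-p)^2h+p(W)^2(1-h).
\]
{\rm(a)} For every envelope $H$ of $\psi$,
\begin{align}
 \kth(z)&=\lambda\E[\gamma_K(z)\Theta]+o(H(|z|)),\label{eq:localk}\\
 \xith(z)&=\lambda\E[\gamma_K(z)n(W)^2]+o(H(|z|)).\notag
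\end{align}
{\rm(b)} For balls with $\bar F(r)=e^{-br^\beta}$, $b>0$, $0<\beta<1$, formula \eqref{eq:localk} holds
with error $o(\Gamma(z))$.
\end{theorem}

The two terms of $\Theta$ correspond to the two possible fates of a huge grain covering $o$ and $z$.
If it is retained, the coverage probability rises from $p$ to one. If not, it still deletes lighter
grains, and the coverage probability drops by $p(W)$.

\begin{proof}
As in \cite[Sec.~3]{KL13}, disjointness of the retained grains and Mecke's formula give
\begin{equation}\label{eq:exact}
 \kth(z)=S+\int_{g_1\ni o}\int_{g_2\ni z}q\,d\Lambda^2,\qquad S=\lambda\E[\gamma_K(z)h],
\end{equation}
where $q=h_1h_2(\ind(g_1\cap g_2=\emptyset)e^{\tau}-1)$ and $\tau=\Lambda(O(g_1)\cap O(g_2))$. For
disjoint grains, $h_1h_2e^\tau$ is the probability that both are retained. Hence $|q|\le1$ always, and
$0\le q\le\tau$ for disjoint grains.

\emph{Decomposition.} Fix $s\le L/16$, and call a grain small if $R\le s$ and big otherwise. Let $D$ be
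the $\Lambda$-measure of the grains that come within distance $4s$ of both $o$ and $z$ but do not contain
both. In our applications $D\to0$.

If $g_1,g_2$ are small, they lie in $B_{2s}(o)$ and $B_{2s}(z)$. A grain containing $o$ and $z$ meets
both, and any other grain meeting both is counted in $D$. Thus
\begin{equation}\label{eq:smallsmall}
 q=h_1h_2\,\lambda\E'[\gamma_{K'}(z);W'\ge\max(w_1,w_2)]+O(D+\Gamma(z)^2).
\end{equation}
The big grains covering a point have measure at most $C\psi(s)$. So the small pairs contribute
$\lambda\E[\gamma_K(z)p(W)^2]+O(D+\Gamma(z)^2+\Gamma(z)\psi(s))$.

Next let $g_1$ be big and $g_2$ small. If $z\in g_1$, then $q=-h_1h_2$, and these pairs contribute
$-pS+O(\Gamma(z)\psi(s))$. Pairs with $0<\dist(z,g_1)\le4s$ contribute $O(D)$. The case of small $g_1$
and big $g_2$ is symmetric.

In each remaining pair, either both grains are big, or one is big and their distance exceeds $2s$, so
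that all common obstructors are big. Let $\Delta$ be the integral of $|q|$ over these pairs. Then
\begin{equation}\label{eq:decomp}
 \kth(z)=\lambda\E\big[\gamma_K(z)\{(1-2p)h+p(W)^2\}\big]
 +O\big(D+\Delta+\Gamma(z)^2+\Gamma(z)\psi(s)\big).
\end{equation}

The expression in braces differs from $\Theta$ by $h(p^2-p(W)^2)$. This tends to zero uniformly as
$|K|\to\infty$, because $h(K,w)\le e^{-\lambda|K|\pr(W>w)}$ and $p-p(w)$ is small when $\pr(W>w)$ is
small. For each $\epsilon>0$, replacing the braces by $\Theta$ therefore costs at most
$\epsilon\Gamma(z)+C_\epsilon\pr(R>L/2,|K|\le C_\epsilon)$. This is negligible in both parts of the theorem,
since $\bar F(r)\le r^{-d}\psi(r)$ in (a) and the last probability eventually vanishes in (b).

\emph{Proof of} (a). Take $s=\epsilon L$. We have $\Gamma(z)\le CH(L)$. A grain counted in $D$ has
$R\ge L/4$ and a boundary point within $4s$ of $o$ or $z$, so $D\le C\epsilon H(L)$ by \eqref{eq:layer}.
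The big grains meeting a ball of radius $2s$ have measure at most $C\psi(s)$. Using $|q|\le1$ for two big
grains and $q\le\tau$ otherwise, we get $\Delta\le C\psi(s)^2\le C_\epsilon H(L)^2$. Let $L\to\infty$ and
then $\epsilon\to0$ to obtain \eqref{eq:localk}.

For the germs, $(\E h)^2\xith(z)$ is the mean of $q$ when $g_1,g_2$ have germs $o,z$ and independent
marks. One of them is big with probability at most $2\bar F(s)=o(H(L))$. Otherwise
\eqref{eq:smallsmall} applies, and averaging it gives the claim.

\emph{Proof of} (b). Take $s=L^{(1-\beta)/2}$ and $\phi(r)=\gamma_{B_r}(z)$. Then
$\Gamma(z)=\int\bar F\,d\phi$ and
\[
 D=\lambda\E[\phi(R+4s)-\phi(R)]=\lambda\int_{L/2}^\infty\big(\bar F(r-4s)-\bar F(r)\big)\,d\phi(r).
\]
Since $sL^{\beta-1}\to0$, we have $\bar F(r-4s)/\bar F(r)\to1$ uniformly in $r\ge L/2$. Hence
$D=o(\Gamma(z))$.

To bound $\Delta$, use $|q|\le\ind(g_1\cap g_2\ne\emptyset)+\tau$. This counts pairs or triples of balls
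connecting $o$ to $z$, at least two of which are big. By \eqref{eq:hit},
\[
 \Delta\le C\E\big[(v_0v_1v_2)^2;\ R_0+R_1+R_2\ge L/2,\ \text{two of the $R_i$ exceed }s\big]
\]
for independent radii. Concavity gives $(x+y)^\beta\le x^\beta+\beta y^\beta$ when $x\ge y$. Apply this to
the two largest radii and use subadditivity for the third. On the above event we find
\[
 \Sigma:=b(R_0^\beta+R_1^\beta+R_2^\beta)\ge b(L/2)^\beta+b(1-\beta)s^\beta=:u .
\]
The variable $\Sigma$ is a sum of three standard exponentials, so $\Delta\le Cu^Ce^{-u}$. On the other hand,
$\Gamma(z)\ge c\bar F(L/2+1)\ge ce^{-b(L/2)^\beta}$. Thus $\Delta=o(\Gamma(z))$, and \eqref{eq:decomp}
finishes the proof.
\end{proof}

\section{Sequential thinning}\label{sec:seq}

In this section the grains are round and the law of $W$ has no atoms. We replace the weight $w$ by the
\emph{arrival time} $t=\pr(W>w)$, which is uniform on $(0,1)$. Heavier grains arrive earlier, and all
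times in $\Phi$ are almost surely distinct. We assume one of the following.
\begin{itemize}
\item[(A)] $\E R^d<\infty$, and $H$ is an envelope of $\psi$. The weights may depend on the grains.
\item[(B)] $W$ is independent of $K$ (Mat\'ern~III), and $H$ is an envelope of $\bar F$. No moment
condition is imposed.
\end{itemize}

\begin{theorem}\label{the:seq}
Under {\rm(A)} or {\rm(B)}, there is almost surely a unique subset of $\Phi$ such that a grain belongs
to it if and only if it meets no earlier grain of the subset. For this thinning, $0<p<1$ and
\[
 \kth(z)=(1-p)^2G(z)+o(H(|z|)),\qquad \xith(z)=G(z)+o(H(|z|)),
\]
where $G(z)=\lambda\E[\gamma_K(z)e^{-\lambda t|K|}]$. Under {\rm(B)} one may replace $G$ by $\Gamma_0$, and if $R$
is unbounded, the size distribution of a typical retained grain satisfies
\[
 \bar F_{\rm th}(r)\sim\lth^{-1}\E[1/|K|;R>r]\qquad\text{as } r\to\infty .
\]
\end{theorem}

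Both assumptions imply that for \emph{every} $c>0$ there is a $C$ with
\begin{equation}\label{eq:tail}
 \bar F(r)+\E[ve^{-ctv};R>r]\le CH(r),\qquad r\ge0 .
\end{equation}
Under (B) this follows by integrating over $t$. We may therefore decrease the constant in $e^{-ctv}$
whenever convenient.

\subsection{Viable grains}

For any grain $g$, whether in $\Phi$ or not, let $\cI(g)$ be the set of all possible earlier grains contained in
$g$, and put $\mu=\mu(g)=\Lambda(\cI(g))$. Call $g$ \emph{viable} if $\Phi\cap\cI(g)=\emptyset$. This has
probability $e^{-\mu}$. Adding grains to $\Phi$ can only destroy viability, a fact used without comment
in applications of Mecke's formula.

\begin{lemma}\label{lem:viable}
For some $c>0$, all grains satisfy $e^{-\mu/2}\le Ce^{-ctv}$. Moreover, as $R\to\infty$, uniformly in
the mark,
\begin{gather}
 e^{-\mu}-e^{-\lambda t|K|}=o(e^{-ctv}),\label{eq:mu}\\
 \pr(\text{$g$ is viable and meets an earlier viable grain of $\Phi$})=o(e^{-ctv}).\label{eq:clean}
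\end{gather}
\end{lemma}

\begin{proof}
If $x+K'$ meets $K$ without being contained in it, then $\dist(x,\partial K)\le2R'$. When
$R'\le\epsilon R$, such $x$ fill a volume at most $C\epsilon v$ by \eqref{eq:layer}. Since
$\{x:x+K'\subset K\}\subset K$, it follows that
\[
 0\le\lambda t|K|-\mu\le C\epsilon tv+Cv\pr'(t'<t,\ R'>\epsilon R).
\]
The last term is at most $Cv\bar F(\epsilon R)\to0$ under (A), and equals $Ctv\bar F(\epsilon R)$ under
(B). Thus $\lambda t|K|-\mu=o(1+tv)$. Roundness now gives $\mu\ge2ctv-C$ for large $R$, and this is
trivial for bounded $R$. The first claim and \eqref{eq:mu} follow.

Any two grains are both viable with probability
\begin{equation}\label{eq:two}
 e^{-\Lambda(\cI(g)\cup\cI(g'))}\le e^{-(\mu+\mu')/2}\le Ce^{-ctv-ct'v'} .
\end{equation}
If $g$ is viable, no earlier grain of $\Phi$ lies inside it. By Mecke's formula, the volume bound
above, and \eqref{eq:hit}, the probability in \eqref{eq:clean} is at most
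\[
 Ce^{-ctv}\big(\epsilon tv+C_\epsilon\E'[v'e^{-ct'v'};R'>\epsilon R]\big).
\]
Apply \eqref{eq:tail}, let $R\to\infty$ and then $\epsilon\to0$, and decrease $c$.
\end{proof}

\subsection{Chains}

A \emph{probe} is an extra grain with a given germ. Either it has an independent mark with law $Q$, or
it is a single point with $R=0$ and $t=1$. Viability always refers to $\Phi$ alone. A \emph{path} is a
sequence of viable grains with decreasing times in which consecutive grains intersect. The grains
reached by paths from $g$ are its \emph{ancestors}. A \emph{chain} is a path whose nonconsecutive grains
are disjoint. Taking shortcuts turns any path into a chain with the same endpoints.

Choose $b_0\ge0$ with $H(r)\le e^{b_0}H(2r)$, and put $\varphi=b_0-\log H$ and $f=e^{\varphi/4}\ge1$. The
function $\varphi$ is nondecreasing and $\varphi(2r)\le2\varphi(r)$, so
\begin{equation}\label{eq:phi}
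 \varphi(r)\ge\frac{r}{2r'}\,\varphi(r')\qquad\text{for }0\le r\le r'.
\end{equation}
By \eqref{eq:tail} and $H(r/2)\le CH(r)$, we have $\E[1+ve^{-ctv};H(R)\le y]\le Cy$ for all $y>0$. As
$f^2$ is a multiple of $H^{-1/2}$, this gives
\begin{equation}\label{eq:fmom}
 \E[f(R)^2(1+ve^{-ctv})]<\infty\qquad\text{for every }c>0 .
\end{equation}

\begin{lemma}\label{lem:chain}
For a fixed grain or point probe $g_0$, let $Z(g_0)$ be the sum of $\prod_{i=0}^nf(R_i)$ over all chains
$g_0,\dots,g_n$ with $n\ge0$ and $g_1,\dots,g_n\in\Phi$. Then $\E Z(g_0)\le Cf(R_0)^2$.
\end{lemma}

\begin{proof}
If nonconsecutive $g_i$ are disjoint, any grain belongs to at most two of the sets $\cI(g_i)$. Hence all
$g_i$ are viable with probability at most $\prod_ie^{-\mu(g_i)/2}\le\prod_iCe^{-ct_iv_i}$. Keep this $c$
fixed, and write $e'=f(R')e^{-ct'v'}$. Mecke's formula and \eqref{eq:hit} give
\[
 \E Z(g_0)\le Cf(R_0)e^{-ct_0v_0}\sum_{n\ge0}(T^n1)(K_0,t_0),
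\]
where, for a suitable $C_0\ge1$,
\[
 (TV)(K,t)=C_0\E'[(v+v')e'\,V(K',t');t'<t].
\]
Define
\[
 U(t)=\E'[e';t'<t],\qquad M(t)=\E'[v'e'(1+v'U(t'));t'<t].
\]
Separating $R'\le R$ from $R'>R$ shows that $vU(t)\le tvf(R)+\E'[v'e']$. Consequently
\begin{equation}\label{eq:U}
 e^{-ctv}(1+vU(t))\le Cf(R)e^{-ctv/2}.
\end{equation}
Together with \eqref{eq:fmom} this shows that $M(1)<\infty$. Also $M$ is continuous, since $t'$ has no
atoms. Let $A=4C_0$, $\theta=2AC_0$, and $V=e^{\theta M(t)}(1+AvU(t))$. Using the monotonicity of $U$ and $M$,
\begin{align*}
 TV&\le C_0vU(t)e^{\theta M(t)}+C_0A(1+vU(t))\int_0^te^{\theta M}\,dM\\
 &\le e^{\theta M(t)}\big(C_0vU(t)+\tfrac12(1+vU(t))\big)\le\tfrac12V .
\end{align*}
Since $V\ge1$, we obtain $\sum_nT^n1\le2V$, and \eqref{eq:U} completes the proof.
\end{proof}

\begin{lemma}\label{lem:exist}
The sequential thinning of $\Phi$, with or without finitely many probes added, almost surely exists and is
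unique. Only viable grains are retained, and their fate is determined by recursion over their
finitely many ancestors. Moreover, $0<p<1$ and $\lth>0$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:chain} and Mecke's formula, almost surely every grain of $\Phi$ and every probe starts
only finitely many chains through $\Phi$. Splitting paths at the probes, we see that all ancestor sets are
finite. By induction on the number of ancestors, the thinning rule restricted to viable grains has a
unique solution.

Suppose $g$ is not viable. Finitely many grains of $\Phi$ lie inside $g$. The earliest of them, $g'$, is
viable and earlier than $g$. In any solution of the full or the restricted rule, $g'$ is retained or
meets an earlier retained grain. In both cases $g$ meets an earlier retained grain, because
$g'\subset g$. Thus the two rules have the same solutions. The solution is stationary and nonempty, so
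$p,\lth>0$.

Under (A), $p\le1-e^{-\lambda\E|K|}<1$. Under (B), choose $r_0$ with $F(r_0)\ge1/2$. For large $R$, the
grains in $\cI(g)$ that avoid $o$ and have $R'\le r_0$ have measure at least
$\frac12\lambda t(|K|-CR^{d-1})\ge ctv$. By \eqref{eq:tail} there is an $r$ such that, with probability
at least $1/2$, every grain covering $o$ with $R>r$ contains such a grain of $\Phi$. Independently, with
positive probability no grain with $R\le r$ covers $o$. On the intersection of these events, $o\notin X$.
\end{proof}

\subsection{Covariance and two-point correlation}

\begin{proof}[Proof of Theorem~\ref{the:seq}]
Take independent probes $g_o,g_z$ of the same kind, with germs $o,z$. For $x\in\{o,z\}$, let $A_x$ and
$A_x'$ indicate that $g_x$ is retained in $\Phi\cup\{g_x\}$ and in $\Phi\cup\{g_o,g_z\}$, respectively.
Put $\eta=\E A_o$, and abbreviate $H=H(L)$. We will show that
\begin{equation}\label{eq:goal}
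 \E[A_o'A_z']-\eta^2=\eta^2G(z)+o(H).
\end{equation}
For point probes $A_x'=A_x=1-\ind_X(x)$, so $\eta=1-p$ and the left side is $\kth(z)$. For probes with
law $Q$ we have $\eta=\lth/\lambda$, and the left side is $\eta^2\xith(z)$. So \eqref{eq:goal} gives both formulas.

Let $\delta=1/256$, and call a grain small if $R\le\delta L$ and big otherwise. By \eqref{eq:tail},
\begin{equation}\label{eq:big}
 \int_{g\text{ big},\ \dist(x,g)\le L/8}e^{-ctv}\,\Lambda(dg)\le CH .
\end{equation}
If $g_x$ is small and viable, let $\mathcal C_x$ consist of $g_x$ and the grains reached from it by paths
of small grains of $\Phi$. Let $\rho_x$ be the radius of the smallest ball centered at $x$ containing
them, and let $Y_x$ indicate that $g_x$ is retained when the rule is applied to $\mathcal C_x$ alone.
Otherwise put $\rho_x=Y_x=0$. A big grain cannot lie inside a small one, so adding a big grain to $\Phi$
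changes neither $\rho_x$ nor $Y_x$.

Let $\rho^*_x\ge\rho_x$ be the radius of the smallest ball centered at $x$ containing $g_x$ and all its
ancestors in $\Phi\cup\{g_x\}$. It is finite, and its law does not depend on $z$.

\emph{Step 1: small grains.} If $\rho_x>L/8$, some chain of small grains from $g_x$ has
$\sum_i R_i\ge L/16$. By \eqref{eq:phi}, $\sum_i\varphi(R_i)\ge\varphi(\delta L)/(32\delta)=8\varphi(\delta L)$, so that
$Z(g_x)\ge H(\delta L)^{-2}$. Lemma~\ref{lem:chain}, \eqref{eq:fmom} and Markov's inequality give
\[
 \pr(\rho_x>L/8)=O(H^2).
\]
A small grain meeting $B_{L/8}(x)$ lies in $B_{L/4}(x)$, and its viability depends only on grains inside
it. Hence $Y_x\ind(\rho_x\le L/8)$ is determined by $g_x$ and the grains contained in $B_{L/4}(x)$. These
two variables are independent, and so
\begin{equation}\label{eq:covY}
 \cov(Y_o,Y_z)=O(H^2).
\end{equation}

\emph{Step 2: big grains.} Let $N_x$ be the number of big viable grains of $\Phi$ covering $x$. We claim
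that outside an event of probability $o(H)$,
\begin{equation}\label{eq:AY}
 A_x=A_x'=Y_x\ind(N_x=0),\qquad x=o,z.
\end{equation}
We discard three events, for each $x$.

(i) \emph{Either $\rho_x>L/8$, or $g_x$ is big and viable.} By Step~1 and \eqref{eq:tail}, the probability is
$O(H^2+H/L^d)$.

(ii) \emph{A big viable $g\in\Phi$ has $0<\dist(x,g)\le\min(\rho_x,L/8)$.} Fix $s$ and apply Mecke's formula.
By \eqref{eq:layer} and \eqref{eq:tail}, grains within distance $s$ contribute at most $C_sH/L$. For the
others, the Cauchy--Schwarz inequality gives
\[
 \pr(g\text{ viable},\ \rho_x>s)\le e^{-\mu/2}\pr(\rho_x^*>s)^{1/2},
\]
so by \eqref{eq:big} they contribute at most $CH\pr(\rho_x^*>s)^{1/2}$. As $s$ is arbitrary, the probability is $o(H)$.

(iii) \emph{A big viable $g\in\Phi$ covering $x$ meets an earlier viable grain of $\Phi$, or arrives after
one of the probes.} For fixed $g$, the second possibility has probability at most
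$2te^{-\mu}\le Ce^{-ctv}/v$. With \eqref{eq:clean} and \eqref{eq:big}, the total is $o(H)$.

Suppose none of these occurs. If $N_x\ge1$, then by (iii) a big grain covering $x$ is retained before
$g_x$ arrives, and $A_x=A_x'=0$. If $g_x$ is not viable, all terms in \eqref{eq:AY} vanish. In the
remaining case $g_x$ is small and no big viable grain of $\Phi$ meets $\mathcal C_x$. The other probe is
either not viable, or small and hence disjoint from $B_{L/8}(x)$. So $\mathcal C_x$ contains all ancestors
of $g_x$, and $A_x=A_x'=Y_x$. This proves \eqref{eq:AY}.

\emph{Step 3: decoupling.} We claim that $\E Y_x\to\eta$ and that, uniformly over fixed big grains $g$,
\begin{equation}\label{eq:decouple}
\begin{aligned}
 \E[Y_oY_z;\ g\text{ viable}]&=\eta^2e^{-\mu}+o(e^{-ctv}),\\
 \E[Y_o;\ g\text{ viable}]&=\eta e^{-\mu}+o(e^{-ctv}).
\end{aligned}
\end{equation}
Fix $s$ and let $\delta L\ge s$. Let $Y_x^s$ indicate that $g_x$ is retained in the finite configuration formed by
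$g_x$ and the grains of $\Phi$ inside $B_s(x)$. If $\rho_x^*\le s$, then $Y_x^s=Y_x=A_x$. In particular
$\E Y_x\to\eta$. By Cauchy--Schwarz, replacing $Y_x$ by $Y_x^s$ and $\eta$ by $\E Y_o^s$ in \eqref{eq:decouple}
costs at most $Ce^{-\mu/2}\pr(\rho_o^*>s)^{1/2}$.

The variables $Y_o^s,Y_z^s$ are independent. They depend on $\Phi$ only through the set $\mathcal D$ of
grains inside $B_s(o)$ or $B_s(z)$, and $\Lambda(\cI(g)\cap\mathcal D)\le2\lambda|B_s|t$. Hence
\begin{align*}
 \E[Y_o^sY_z^s;\ g\text{ viable}]
 &=e^{-\Lambda(\cI(g)\setminus\mathcal D)}\,\E[Y_o^sY_z^s;\ \Phi\cap\cI(g)\cap\mathcal D=\emptyset]\\
 &=e^{-\mu}\big((\E Y_o^s)^2+O_s(t)\big),
\end{align*}
and likewise for a single factor. Since $te^{-\mu}\le Ce^{-ctv}/v$, letting $L\to\infty$ and then
$s\to\infty$ proves \eqref{eq:decouple}.

\emph{Step 4: conclusion.} Let $N$ count the big viable grains of $\Phi$ covering $o$ or $z$. Then
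$\E N=2m-m_z$, where $m=\E N_o=O(H)$ and
\[
 m_z=\lambda\E[\gamma_K(z)e^{-\mu}]=G(z)+o(H)
\]
by \eqref{eq:mu}. We have $|\ind(N=0)-(1-N)|\le N(N-1)$, and $\E N(N-1)=O(H^2)$ by \eqref{eq:two} and
\eqref{eq:big}. The same holds for $N_o$. Combining \eqref{eq:AY}, Mecke's formula, \eqref{eq:decouple} and
\eqref{eq:big}, we find
\[
 \E[A_o'A_z']=\E[Y_oY_z]-\eta^2(2m-m_z)+o(H),\qquad \eta=\E Y_o-\eta m+o(H).
\]
The second relation yields $\eta^2=(\E Y_o)^2-2\eta^2m+o(H)$. Subtracting this from the first and using
\eqref{eq:covY} gives \eqref{eq:goal}.

Finally, assume (B). Since $\int_0^1\lambda e^{-\lambda t|K|}dt=(1-e^{-\lambda|K|})/|K|$ and
$\Gamma_0(z)\le\bar F(L/2)$, we have $G=\Gamma_0+o(H)$. By Lemma~\ref{lem:viable}, a grain is retained with
probability $e^{-\lambda t|K|}+o(e^{-ctv})$ as $R\to\infty$. The average of this over $t$ is
$(1+o(1))/(\lambda|K|)$, which gives the formula for $\bar F_{\rm th}$.
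\end{proof}

\section{Power laws and long-range dependence}\label{sec:power}

The grains in this section are round, and $F$ is assumed continuous when we speak of largest first.
The behavior of large grains in the named models is as follows, as $R\to\infty$.
\begin{itemize}
\item Isolated retained: $h\le e^{-\lambda|K|}\to0$, $p(W)=p$ and $n(W)=1$.
\item Random retained: $\E[h\,|\,K]\le1/(\lambda|K|)\to0$, and $W$ is independent of $K$.
\item Large retained: $h\ge\exp(-C\E'[v';R'\ge R])\to1$ and $n(W)\to1$.
\item Largest first: $t|K|=\bar F(R)|K|\to0$.
\end{itemize}

\begin{corollary}\label{cor:power}
Let $\bar F$ be regularly varying with exponent $-\alpha$.

{\rm(a)} If $\alpha>d$, then $\Gamma(z)\asymp|z|^d\bar F(|z|)$, and the first three rows of Table~\ref{tab}
hold. In these models $\xith(z)\sim\lambda\Gamma(z)$, with an extra factor $\E n(W)^2$ for random retained.

{\rm(b)} For every $\alpha\ge0$, the Mat\'ern~III model satisfies
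\[
 \kth(z)\sim(1-p)^2\Gamma_0(z),\qquad \xith(z)\sim\Gamma_0(z),\qquad \Gamma_0(z)\asymp\bar F(|z|).
\]
For balls, $\Gamma_0(z)\sim\bar F(|z|)\int_{1/2}^\infty r^{-\alpha}\,d\omega(r)$, where
$\omega(r)=|B_r\cap B_r(e)|/|B_r|$ and $|e|=1$.
\end{corollary}

\begin{proof}
By \eqref{eq:layer}, $|K|-\gamma_K(z)\le CL(R+L)^{d-1}$. By roundness this is at most $|K|/2$ when $R>AL$,
for a suitable constant $A$. Therefore
\[
 c\psi(AL)\le\Gamma(z)\le C\psi(L/2),\qquad \tfrac12\bar F(AL)\le\Gamma_0(z)\le\bar F(L/2).
\]
If $\alpha>d$, Karamata's theorem \cite{BGT87} gives $\psi(r)\sim\frac{\alpha}{\alpha-d}r^d\bar F(r)$.
Apply Theorems \ref{the:local} and \ref{the:seq} with $H=\psi/\psi(0)$ in (a), using the list above, and
Theorem~\ref{the:seq} with $H=\bar F$ in (b). For balls, $\Gamma_0(z)=\int\bar F(Lr)\,d\omega(r)$, and
bounded convergence applies after division by $\bar F(L)$.
\end{proof}

The same list and Theorem~\ref{the:local}(b) show that the three local covariance formulas in
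Corollary~\ref{cor:power}(a) also hold for balls with Weibull radii of shape $\beta<1$.

\begin{corollary}\label{cor:LRD}
For an arbitrary size distribution, Mat\'ern~III is long-range dependent if and only if $\E R^d=\infty$.
If $\E R^d<\infty$, then isolated retained, random retained, large retained and largest first are
long-range dependent if and only if $\E R^{2d}=\infty$.
\end{corollary}

\begin{proof}
Let $j=0$ for Mat\'ern~III and $j=d$ otherwise, and use the envelope \eqref{eq:Hj}. In each model,
\[
 \kth(z)=\E[Y\gamma_K(z)]+o(H_j(L))
\]
for a function $Y\ge0$ of the mark. The main term is $O(H_j(L))$, and $\E[Y\,|\,K]\ge cR^{j-d}$ for large
$R$. Put $m(u)=\E[R^j\min(R,u)^d]$. Direct integration gives $\int_{B_{2u}}H_j(|z|)\,dz\le Cm(u)$. Also,
\[
 \var|X\cap B_u|=\int\kth(z)\,|B_u\cap B_u(z)|\,dz .
\]
If $\E R^{j+d}<\infty$, then $\kth$ is integrable and \eqref{eq:LRD} fails.

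Otherwise $m(u)\to\infty$. Split $K$ into at most $C(1+R/u)^d$ pieces of diameter at most $u$. By
Cauchy--Schwarz and roundness,
\[
 \int_{B_u}\gamma_K(z)\,dz=|\{(x,y)\in K^2:|x-y|\le u\}|\ge cR^d\min(R,u)^d .
\]
As $|B_u\cap B_u(z)|\ge cu^d$ for $|z|\le u$, we conclude that
$u^{-d}\var|X\cap B_u|\ge cm(u)-o(m(u))\to\infty$.
\end{proof}

\section{Rapidly decaying covariances}\label{sec:light}

We return to the four local thinnings of balls. When large retained grains are very rare, $o$ and $z$
can be linked more cheaply by two retained grains and a common obstructor than by a single grain. Put
$\kappa=\lambda|B_1|$ for isolated and small retained, and $\kappa=0$ for random and large retained.

\begin{theorem}\label{the:light}
Assume that $-\log\bar F(r)\sim br^\beta$ with $b>0$ and $\beta>1$. Then $\kth(z)>0$ for large $|z|$, and
$-\log\kth(z)\sim\cE(|z|)$, where
\[
 \cE(L)=\min_{0\le r\le L/6}\{b(L/2-2r)^\beta+2br^\beta+2\kappa r^d\}
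\]
for isolated retained, and
\[
 \cE(L)=3b(L/6)^\beta+2\kappa(L/6)^d
\]
for the other three thinnings. For small retained, the conclusion also holds with $b=0$ when $\bar F$ is
regularly varying with exponent $-\alpha<-d$.
\end{theorem}

The Boolean covariance has $-\log k(z)\sim b(|z|/2)^\beta$. So $\kth=k^{3^{1-\beta}+o(1)}$ for random and
large retained, and for all four thinnings if $\beta>d$.

\begin{proof}
Put $J_0(r)=br^\beta$ and $J(r)=J_0(r)+\kappa r^d$, taking $\beta=2$ if $b=0$. By convexity, $\cE(L)$ is the minimum of
$J_0(r_0)+J(r_1)+J(r_2)$ over $r_i\ge0$ with sum $L/2$, under the constraint $r_0\le\min(r_1,r_2)$ for small
retained. The minimum is attained at a point $(r_0,r,r)$. For isolated retained and large $L$ it solves
$J_0'(r_0)=J'(r)$. In the other cases $r_0=r=L/6$. In all cases $r\le L/6\le r_0$ and $r\to\infty$.

Write \eqref{eq:exact} as $\kth=S+k_+-k_-$, where $k_+\ge0$ comes from disjoint pairs and $k_-\ge0$ from
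overlapping pairs.

\emph{Upper bounds.} Let $\hat h(R)=\exp(-\kappa R^dF(R))$. If $\kappa>0$, a retained ball contains no center
of another ball of at most the same radius. Hence $h\le\hat h$, and for disjoint balls
$q\le\hat h(R_1)\hat h(R_2)\tau$. For every $\epsilon\in(0,1)$,
\[
 \E[ve^{(1-\epsilon)J_0(R)}]<\infty,\qquad \E[v^2\hat h(R)e^{(1-\epsilon)J(R)}]<\infty .
\]
Markov's inequality therefore gives
\begin{align*}
 k_+&\le C\E\big[v_0v_1^2v_2\hat h(R_1)\hat h(R_2);\ R_0+R_1+R_2\ge L/2,\ W_0\ge\max(W_1,W_2)\big]\\
 &\le C_\epsilon e^{-(1-\epsilon)\cE(L)}.
\end{align*}
The terms $S$ and $k_-$ require $R\ge L/2$ and $R_1+R_2\ge L/2$, respectively. In the same way, by
convexity of $J$, they satisfy $S+k_-\le C_\epsilon e^{-2(1-\epsilon)J(L/4)}$. Now
\[
 \cE(L)\le3J_0(L/6)+2\kappa(L/6)^d\le2J(L/4)\max\{(2/3)^{\beta-1},(2/3)^d\},
\]
and the maximum is less than one. It remains to prove $k_+\ge e^{-(1+o(1))\cE(L)}$.

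\emph{Lower bound.} For disjoint balls $q\ge h_1h_2\tau$, so we count triples in which $g_0$ obstructs both
$g_1$ and $g_2$. Fix a small $\epsilon>0$ and require
\[
 R_0/r_0,\ R_1/r,\ R_2/r\in(1+\epsilon,1+2\epsilon],\qquad W_0\ge\max(W_1,W_2).
\]
For random retained, require also that all three weights exceed $1-r^{-d}$. The ordering of the weights is automatic for
isolated retained. In the other cases it has conditional probability at least $1/3$ by symmetry. So these
marks have probability at least
\[
 \exp\{-(1+C\epsilon)(J_0(r_0)+2J_0(r))-o(\cE(L))\}.
\]
For such marks $h_1,h_2\ge c\exp\{-(1+C\epsilon)\kappa r^d\}$. If $\kappa>0$, this follows from
$h\ge\exp(-\lambda\E'|B_{R+R'}|)$. For random retained it follows from the restriction on the weights, and for
large retained from $h\to1$.

Let $e=z/L$. Place the center of $g_1$ within distance one of $(R_1-1)e$, and that of $g_2$ within
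distance one of $z-(R_2-1)e$. Then $g_1$ contains $o$ and $y_1=(2R_1-2)e$, while $g_2$ contains $z$ and
$y_2=z-(2R_2-2)e$. The two balls are disjoint because $2R_1+2R_2<L$. Moreover $|y_1-y_2|\le2r_0+4$, and
$R_0\ge r_0+3$ for large $L$. So $g_0$ meets both balls whenever its center is within distance one of
$(y_1+y_2)/2$. These positions have measure $|B_1|^3$. Hence $k_+\ge e^{-(1+C\epsilon)\cE(L)}$ for large $L$,
and $\epsilon$ is arbitrary.
\end{proof}

\section{Conclusions and future work}\label{sec:concl}

For power-law sizes, the covariance asymptotics in Theorems \ref{the:local} and \ref{the:seq} come from
one large grain covering both reference points. Under local thinning this grain matters even if it is
deleted. Under sequential thinning it must be retained, which for Mat\'ern~III has probability
inversely proportional to its volume. For the light tails of Theorem~\ref{the:light}, the rate is
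determined by three grains instead.

Several cases remain open. Theorems \ref{the:local}(a) and \ref{the:seq} give an asymptotic equivalent only
when the main term is comparable to an envelope. They give just an upper bound for, say, lognormal sizes
or very flat grains. We have not treated the Weibull boundary case $\beta=1$. For sequential thinning, we
do not know the exact decay rate under light tails, nor what happens in the saturated model, where grains
keep arriving forever.

\end{document}
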